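# Phase selection, tricritical scaling and entanglement in the dissipative Lipkin-Meshkov-Glick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermodynamic limit of the dissipative Lipkin-Meshkov-Glick model directly from its master equation, with no linearization, truncation or WKB ansatz. We prove that the steady state concentrates exponentially on the stable semiclassical solutions. Whenever there is a bistable window, each of the two branches is selected in part of it. Near the tricritical point we prove that the window contains exactly one first-order transition, and we locate it analytically. We also derive the non-Gaussian limit laws on the critical line and around the tricritical point, and the limiting rescaled concurrence. At the tricritical point the Holstein-Primakoff theory fails at leading order: without collective dephasing, the rescaled concurrence tends to $0.387\ldots$ instead of $1/2$.

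## I. Introduction

Atoms in an optical cavity can behave as a single large spin whose damping is as strong as its coherent couplings. The semiclassical equations for such a spin often have several stable solutions, although the master equation has only one steady state. Linear stability does not decide which solution survives as the number of atoms $N$ grows.

Morrison and Parkins [1] met this problem in the Lipkin-Meshkov-Glick (LMG) model with field $h$, interaction $\lambda$, collective dephasing $\Gamma_a$ and collective decay $\Gamma_b$. For $h<\lambda<2h$ they found a continuous bifurcation at $\Gamma_b^{\rm c}=2\sqrt{h(\lambda-h)}$. For $\lambda>2h$ they found bistability in the window $\Gamma_b^{\rm c}<\Gamma_b<\lambda$. Their data for $N\le100$ suggested that the symmetry-broken branch tends to dominate there. The position of the transition was left open, as was the limiting entanglement.

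Later numerical work on this model and its relatives [2,3] went to larger $N$, and Ferreira and Ribeiro [2] observed a jump inside the coexistence region. The closest result to ours is that of Chudak, Esposito and Ptaszyński [4], who computed the transition line for $\Gamma_a=0$ from numerically determined instantons. Their method [5] agrees well with master equation data, but it rests on a WKB ansatz and on physically motivated rules for selecting trajectories. As they point out, the diffusion matrix is not positive, so the classical theory of small noise [6] does not apply. We know of no earlier proof of the transition, and of no analytic expression for its position.

Here we give both near the tricritical point $\lambda=\Gamma_b=2h$. Put
$$
\epsilon=\frac{\lambda}{2h}-1,\qquad \nu=\frac{\Gamma_a}{h+\Gamma_a}.
$$
We prove that for all sufficiently small $\epsilon>0$ the limiting steady state jumps at a single value $\Gamma_b^*$, which satisfies
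$$
\frac{\sqrt{\lambda^2-\Gamma_b^{*2}}}{\lambda-2h}=\frac12+\frac{3(2+\nu)}{32}\,\epsilon+O(\epsilon^2).\tag{1}
$$
For every $\lambda>2h$ we prove that the change of branch takes place strictly inside the window. We also obtain the critical and tricritical limit laws, and the limiting concurrence in both phases, on the critical line and at the tricritical point.

Several ingredients have precedents. Quartic and sextic limit laws are familiar from equilibrium mean-field models [7]. Formal elimination of a fast variable is standard near bifurcations [8], and Lin, Nakamura and Dykman [9] found the same tricritical scaling exponents in a parametric oscillator. Barberena and Rey [10] treated the critical region of cooperative resonance fluorescence, the other model of Ref. [1]. Test functions built on level sets have been used for classical Fokker-Planck equations [11]. We add an exact reduction to one variable, and an uncertainty inequality that takes the place of positive diffusion.

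The paper is arranged as follows. Section II sets up the model and proves the results that hold for general parameters. Section III treats the second-order transition and the tricritical point, and Sec. IV the first-order transition. Section V summarizes the results and states what remains open.

## II. Dissipative LMG Model

The model is a spin $j=N/2$ obeying [1]
$$
\dot\rho=-i\Big[-2hJ_z-\frac{2\lambda}{N}J_x^2,\ \rho\Big]+\frac{\Gamma_a}{N}D[2J_x]\rho+\frac{\Gamma_b}{N}D[J_+]\rho ,\tag{2}
$$
where $D[L]\rho=2L\rho L^\dagger-\{L^\dagger L,\rho\}$. We take $h,\lambda,\Gamma_b>0$ and $\Gamma_a\ge0$, and write $p$ for these four parameters.

The support of any steady state is invariant under $J_+$, so it contains $|j,j\rangle$. Two distinct steady states would yield two with orthogonal supports, namely the normalized positive and negative parts of their difference. The steady state is therefore unique, and it inherits the parity symmetry $e^{i\pi J_z}$.

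In Sec. II A we determine the global semiclassical flow. Sections II B and II C supply two exact tools. We apply them to the steady state in Sec. II D and to its entanglement in Sec. II E.

### A. Semiclassical Analysis

#### 1. Steady-state solutions

The Bloch vector $n=(X,Y,Z)$ follows the flow $\dot n=F(n)$ on the unit sphere,
$$
\begin{aligned}
\dot X&=2hY-\Gamma_bZX,\\
\dot Y&=-2hX+2\lambda ZX-\Gamma_bZY,\\
\dot Z&=-2\lambda XY+\Gamma_b(X^2+Y^2).
\end{aligned}\tag{3}
$$
In the variables $y=1-Z$ and $u=Y/X$ this reads
$$
\dot y=-y(2-y)\Big(\Gamma_b-\frac{2\lambda u}{1+u^2}\Big),\qquad \dot u=2\lambda(1-y)-2h(1+u^2).\tag{4}
$$

The fixed points are known [1]. The south pole is a source. The north pole $\mathsf N$ (the normal branch) has eigenvalues $-\Gamma_b\pm2\sqrt{h(\lambda-h)}$. The other fixed points come in parity pairs,
$$
Z=\frac{2h}{\Lambda_\pm},\qquad u=\frac{\Gamma_b}{\Lambda_\pm},\qquad \Lambda_\pm=\lambda\pm d,\qquad d=\sqrt{\lambda^2-\Gamma_b^2},\tag{5}
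$$
and exist when $d$ is real and $\Lambda_\pm>2h$. There the Jacobian of (4) has trace $-4hu$, and its determinant has the sign of $1-u^2$. Thus $\Lambda_+$ gives a stable pair $\mathsf B_\pm$ (the broken branch), and $\Lambda_-$ gives two saddles. At $\Gamma_b=\lambda>2h$ the pairs merge into saddle-nodes.

The only other degenerate case is $\mathsf N$ at $\Gamma_b=\Gamma_b^{\rm c}$. Its center manifold has slope $u_{\rm c}=\sqrt{\lambda/h-1}$ at the pole, and on it $1+u^2=\lambda(1-y)/h+O(\dot y)$. Substitution in (4) gives
$$
\begin{aligned}
\dot y&=-\frac{4h(2h-\lambda)}{\Gamma_b}\,y^2+O(y^3)&&(\lambda\ne2h),\\
\dot y&=-2hy^3+O(y^4),\qquad u=1-y+O(y^2)&&(\lambda=2h).
\end{aligned}\tag{6}
$$
On the line $\Gamma_b=\Gamma_b^{\rm c}$, therefore, $\mathsf N$ is asymptotically stable exactly when $\lambda\le2h$. Below, "stable" always means asymptotically stable.

#### 2. Absence of cycles

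By a cycle we mean a simple closed curve that is either a periodic orbit or a chain of orbits joining fixed points head to tail. *The flow (3) has no cycles.*

To see this, consider the energy $\mathcal E=-2hZ-\lambda X^2$, which obeys
$$
\dot{\mathcal E}=-2\Gamma_b\big[h(1-Z^2)-\lambda ZX^2\big]=-2\Gamma_b\big[h(1-Z)^2+Z(\mathcal E+2h)\big].\tag{7}
$$
A cycle cannot contain the source. Where $\mathcal E$ is largest on the cycle we have $\dot{\mathcal E}=0$. The first form of (7) then forces $Z>0$, and the second forces $\mathcal E\le-2h$.

Hence $\lambda X^2\ge2h(1-Z)\ge h(X^2+Y^2)$ on the whole cycle. The cycle can meet $X=0$ only at $\mathsf N$, so it encloses an invariant region in which $X$ has one sign and $u$ is bounded. Since $\operatorname{div}F=-2\Gamma_bZ$, Eq. (4) gives
$$
\operatorname{div}\big(e^{\Gamma_bu/\lambda}F\big)=-\frac{2h\Gamma_b}{\lambda}(1+u^2)\,e^{\Gamma_bu/\lambda}<0 .\tag{8}
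$$
The area of the region, weighted by $e^{\Gamma_bu/\lambda}$, would then strictly decrease under the flow. This contradicts its invariance.

By the Poincaré-Bendixson theorem, every orbit therefore tends to a fixed point in each direction of time.

### B. Exact Relations for the Spin Q-Function

Let $\Pi(n)$ project on the atomic coherent state along $n$, and let $Q(n)=\operatorname{Tr}\rho\,\Pi(n)$ in the steady state. We write $\mathbb P$ and $\mathbb E$ for probabilities and averages with respect to the density $(N+1)Q/4\pi$. Then $\mathbb E[f]=\operatorname{Tr}\rho\,T(f)$, where $T(f)=\frac{N+1}{4\pi}\int f\,\Pi\,dn$.

Spin operators act on $\Pi$ as differential operators [12]. With $R_k=(e_k\times n)\cdot\nabla$,
$$
-i[J_k,\Pi]=R_k\Pi,\qquad \{J_k,\Pi\}=(Nn_k+\nabla n_k\cdot\nabla)\Pi .
$$
These rules are immediate for $N=1$ and extend to all $N$ by the Leibniz rule. Integration by parts gives
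$$
i[J_k,T(f)]=T(R_kf),\qquad\{J_k,T(f)\}=T(S_kf),\qquad S_k=(N+2)n_k-\nabla n_k\cdot\nabla .
$$
In particular, for any unit vector $e$,
$$
2\langle J_e\rangle=(N+2)\,\mathbb E[e\cdot n],\qquad 4\langle J_e^2\rangle=(N+2)\big\{(N+3)\,\mathbb E[(e\cdot n)^2]-1\big\}.\tag{9}
$$

By the same rules, the adjoint of the generator (2) acts on $f$ as
$$
-2hR_z+\frac1N\big[-2\lambda S_xR_x+\Gamma_b(S_yR_x-S_xR_y)+(\Gamma_b+4\Gamma_a)R_x^2+\Gamma_bR_y^2\big].
$$
This has the form $F\cdot\nabla+\mathcal D/N$, where $\mathcal D$ is a second-order operator that is independent of $N$ and annihilates constants. For every $f\in C^2$ we thus have, exactly,
$$
\mathbb E[\,NF\cdot\nabla f+\mathcal Df\,]=0 .\tag{10}
$$
The chain rule takes the form $\mathcal DG(f)=G'(f)\mathcal Df+G''(f)A(\nabla f)$. For a tangent vector $v$ and $r=n\times v$, the quadratic form $A$ is
$$
\begin{aligned}
A(v)&=A_0(v)+2\lambda v_xr_x+\Gamma_bZ|v|^2=A_0(v)-v\cdot\nabla_vF,\\
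A_0(v)&=(\Gamma_b+4\Gamma_a)r_x^2+\Gamma_br_y^2 .
\end{aligned}\tag{11}
$$
The form $A$ is indefinite in general. The form $A_0$ is positive definite off the equator, and hence at every fixed point.

The second relation expresses $\rho\ge0$. In a stereographic coordinate $z$, the function $(1+|z|^2)^NQ$ is a sum of squared moduli of polynomials, so its logarithm is subharmonic. On the unit sphere this means $\Delta\ln Q\ge-N$. For any vector field $v$ it follows that
$$
\Delta Q\ge\frac{|\nabla Q|^2}{Q}-NQ\ge-2v\cdot\nabla Q-(|v|^2+N)Q .
$$
The outer inequality extends to the zeros of $Q$ by continuity. Integrating it against a smooth $\psi\ge0$ gives
$$
\mathbb E\big[\Delta\psi-2\operatorname{div}(\psi v)+(|v|^2+N)\psi\big]\ge0 .\tag{12}
$$

From now on $\chi$ denotes a smooth cutoff that equals $1$ near a given point $n_0$ and is supported within a small distance $\varrho$ of it. When $n_0=\mathsf N$ we take $\chi$ even under parity.

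### C. Reduction to One Variable

Suppose that at $p=p_0$ the fixed point $n_0$ has eigenvalues $0$ and $-\gamma<0$.

*Near $(n_0,p_0)$ there are functions $W(n;p)$ and $\Phi(w;p)$, with any prescribed finite number of derivatives, such that $W(n_0;p_0)=0$, $\Phi(0;p)=0$ and*
$$
A(\nabla W)>0,\qquad F\cdot\nabla W=-\Phi'(W)\,A(\nabla W).\tag{13}
$$
*If $n_0=\mathsf N$, then $W$ can be taken odd under parity and $\Phi$ even.*

For the proof, choose coordinates in which $F=(0,-\gamma x_2)+O(|x|^2)$ at $p_0$. At $n_0$, Eq. (11) gives $A_*\equiv A(\nabla x_1)=A_0(\nabla x_1)>0$. For small slopes $a$ we may therefore define
$$
k(x_1,x_2,a;p)=-\frac{F_1+aF_2}{A(\nabla x_1+a\nabla x_2)} .
$$
Consider the auxiliary flow
$$
\dot x_1=k+a\,\partial_ak,\qquad\dot x_2=-\partial_ak,\qquad\dot a=\partial_2k-a\,\partial_1k,\qquad\dot p=0 .
$$
It has a fixed point at $(0,0,0;p_0)$. The only nonzero eigenvalues there are $\pm\gamma/A_*$, and the unstable eigenvector is the $a$ axis.

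A smooth flow has, near a fixed point, a locally invariant manifold of any finite smoothness tangent to the center-stable subspace, and this manifold can be chosen to respect a reflection symmetry [13]. Here it is a graph $a=a(x_1,x_2;p)$. Invariance of the graph means
$$
\partial_2k-a\,\partial_1k=(k+a\,\partial_ak)\,\partial_1a-\partial_ak\,\partial_2a .
$$
This is precisely the condition for the one-form $k\,(dx_1+a\,dx_2)$, evaluated on the graph, to be closed.

Now let $W$ solve $\partial_2W=a\,\partial_1W$ with $W(x_1,0)=x_1$. The closed form is a multiple of $dW$, so it equals $\Phi'(W)\,dW$ for some $\Phi$. The definition of $k$ then gives (13). At $\mathsf N$ the auxiliary flow is symmetric under $(x_1,x_2,a)\to(-x_1,-x_2,a)$, which gives the stated parities.

The function $W$ is a coordinate on the center manifold of (3), and by (13) the fixed points on that manifold are the critical points of $\Phi$. We next show that $\Phi$ also governs the quantum steady state.

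*Suppose that the part of $\operatorname{supp}\nabla\chi$ with $W\ge-\delta_0$ has probability at most $e^{-cN}$, for some $c,\delta_0>0$. If $n_0=\mathsf N$, it is enough to suppose this for $|W|\le\delta_0$. Then on some interval $|w|\le\delta$ the density of $W$ under $\chi\,d\mathbb P$ is*
$$
\pi_N(w)=e^{-N\Phi(w)}\big[c_N\,e^{O(\varrho)}+O(e^{-cN/2})\big].\tag{14}
$$
*Here $c_N\ge0$ does not depend on $w$, and the bounds are uniform for $p$ near $p_0$.*

Choose $\delta\le\min(\delta_0,\varrho)$ so that $|\Phi|\le c/4$ on $[-\delta,\delta]$. For a smooth $\psi$ supported in this interval, insert
$$
f=\chi\,G(W),\qquad G(w)=\int_{-\delta}^we^{N\Phi}\psi
$$
into (10). The leading terms cancel by (13), and the terms containing derivatives of $\chi$ are small by hypothesis. What remains is
$$
\mathbb E\Big[\chi\,e^{N\Phi(W)}\big\{\psi'(W)A(\nabla W)+\psi(W)\,\mathcal DW\big\}\Big]=O(e^{-cN/2})\sup|\psi| .
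$$
At $\mathsf N$ the weaker hypothesis suffices. For odd $\psi$ the function $G$ vanishes when $|w|\ge\delta$, while for even $\psi$ the left side vanishes by parity.

Let $\sigma(w)$ be the density of $W$ under $\chi e^{N\Phi(W)}A(\nabla W)\,d\mathbb P$. The last identity says that $\sigma'-\beta\sigma$ has $L^1$ norm $O(e^{-cN/2})$, for a function $\beta$ bounded by $\sup|\mathcal DW|/A(\nabla W)$. Integration gives $\sigma(w)=\sigma(0)e^{O(\delta)}+O(e^{-cN/2})$. Since $A(\nabla W)$ is constant on $\operatorname{supp}\chi$ up to a factor $e^{O(\varrho)}$, Eq. (14) follows.

### D. Steady States

*Let $U$ be an open neighborhood of the stable fixed points at $p_0$. There is a $c>0$ such that, for all large $N$ and uniformly for $p$ in a neighborhood of $p_0$,*
$$
\mathbb P(n\notin U)\le e^{-cN}.\tag{15}
$$

Suppose this fails. Then $\mathbb P(n\notin U)=e^{-o(N)}$ along some sequence $N\to\infty$, $p\to p_0$. Pass to a subsequence on which $N^{-1}\ln\mathbb P(O)$ converges in $[-\infty,0]$ for every disc $O$ in a countable base.

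Let $\mathcal Z$ be the set of points all of whose neighborhoods have probability $e^{-o(N)}$. This set is closed, and every compact set disjoint from it has exponentially small probability. Hence $\mathcal Z$ is not contained in $U$. We show in three steps that this is impossible.

*(i) The set $\mathcal Z$ is invariant under the flow.* Let $q$ be a smooth function whose restriction to $\mathcal Z$ has a strict local maximum $q(n_0)=0$. For small $\kappa>0$, the integral of $e^{N\kappa q}$ over $\operatorname{supp}\nabla\chi$ is exponentially small, whereas $\mathbb E[\chi e^{N\kappa q}]\ge e^{-o(N)}$. Let $\mathbb E_\kappa$ be the normalized average with weight $\chi e^{N\kappa q}$. Taking this weight as $f$ in (10) gives
$$
\mathbb E_\kappa\big[NF\cdot\nabla q+N\kappa A(\nabla q)+\mathcal Dq\big]=o(1).\tag{16}
$$
Choosing first $\varrho$ and then $\kappa$ small, we see that $F\cdot\nabla q=0$ at $n_0$.

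Thus $F$ is tangent, at the point of contact, to every circle that touches $\mathcal Z$ from outside. By Bony's theorem [14], a closed set with this property is invariant under the flow in both directions of time.

*(ii) Every fixed point $n_0\in\mathcal Z$ that is not stable is the forward limit of a nonconstant orbit in $\mathcal Z$.* Suppose there is no such orbit. Then all points of $\mathcal Z$ close enough to $n_0$ have backward orbits that stay in a given small disc about $n_0$. Otherwise their exit points would accumulate at a point of $\mathcal Z$ whose forward orbit stays in the disc, and so tends to $n_0$.

First let $n_0$ be a source or a saddle, with Jacobian $M$. Near $n_0$ the set $\mathcal Z$ lies in the local unstable manifold. Use normal coordinates $x$ centered on the continuation of $n_0$ to the parameter $p$, and choose a quadratic form $q$ with three properties:

- $q<0$ on the nonzero vectors of the unstable subspace;
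- $Mx\cdot\nabla q=-x\cdot Lx$, with $L$ positive definite;
- $A_0^{ij}\partial_i\partial_jq<0$.

For a source, the negative definite solution of the Lyapunov equation with $L=1$ has these properties. For a saddle take $q=\delta x_{\rm s}^2-x_{\rm u}^2$ in eigencoordinates, with $\delta>0$ small.

By (11), $\mathcal Dq=A_0^{ij}\partial_i\partial_jq+\operatorname{tr}L+O(\varrho)+o(1)$. The term $\operatorname{tr}L$ has the wrong sign, and we remove it with (12). Let $x_i$ be the coordinates along the principal axes of $L$. Taking $\psi=\chi e^{N\kappa q}$ and $v=N(\kappa\nabla q+x_i\nabla x_i)$ gives
$$
\mathbb E_\kappa\big[Nx_i^2|\nabla x_i|^2\big]\ge\mathbb E_\kappa\big[2\operatorname{div}(x_i\nabla x_i)-1+\kappa\Delta q\big]-o(1)=1-O(\kappa+\varrho)-o(1).\tag{17}
$$
Hence $\mathbb E_\kappa[Nx\cdot Lx]\ge\operatorname{tr}L-O(\kappa+\varrho)-o(1)$. Moreover,
$$
F\cdot\nabla q+\kappa A(\nabla q)\le-[1-O(\kappa+\varrho)-o(1)]\,x\cdot Lx .
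$$
The left side of (16) is therefore at most $A_0^{ij}\partial_i\partial_jq+O(\kappa+\varrho)+o(1)$. For small $\varrho$ and $\kappa$ this is negative and bounded away from zero, a contradiction.

Next let $n_0$ be a saddle-node, or the pole $\mathsf N$ at $\Gamma_b=\Gamma_b^{\rm c}$ with $\lambda>2h$. Near $n_0$ the set $\mathcal Z$ lies on the outgoing part of the center manifold. For a saddle-node we choose the sign of $W$ so that this part is $W\le0$. The hypothesis of (14) then holds.

By (13), $\Phi(w;p_0)<0$ for $w\neq0$ on the outgoing part. The bound $\int\pi_N\le1$ thus forces $c_N$ to be exponentially small. By (14) again, a small neighborhood of $n_0$ has exponentially small probability, contrary to $n_0\in\mathcal Z$.

*(iii) The set $\mathcal Z$ contains only stable fixed points.* Any other point of $\mathcal Z$ has as its backward limit a fixed point that is not stable, and this limit lies in $\mathcal Z$ by (i). By (ii), some orbit in $\mathcal Z$ runs into it, and that orbit in turn comes from a fixed point that is not stable. There are finitely many fixed points, so repeating the argument produces a cycle. This contradicts Sec. II A and proves (15).

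### E. Entanglement

We say that a branch is *selected* if every neighborhood of it carries all but an exponentially small probability. By (15), this is automatic when only one branch is stable. Here we find the limit of the rescaled concurrence $C_{\rm R}=(N-1)C$ when a hyperbolic branch is selected.

Use normal coordinates $x$ at a selected fixed point, and take a positive quadratic form $q$ with $F\cdot\nabla q\le-cq$ nearby. Inserting $f=\chi q^k$ in (10) shows by induction that $\mathbb E[\chi q^k]=O(N^{-k})$.

Next insert polynomials in $\sqrt N x$, multiplied by $\chi$. The limiting moments obey the stationary equations of the operator $Mx\cdot\nabla+A^{ij}\partial_i\partial_j$, which fix them recursively because $M$ is stable. By (11) they are the moments of a centered Gaussian with covariance $V+1$, where
$$
MV+VM^T+2A_0=0 .\tag{18}
$$
Thus the Holstein-Primakoff (HP) covariance $V$ is asymptotically exact at a selected hyperbolic point.

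For a permutation-symmetric state that commutes with parity, $C_{\rm R}=\max\{0,C_1,C_2\}$, where [15]
$$
C_1=1-\frac4N\min_{e\perp e_z}\langle J_e^2\rangle,\qquad C_2=2(N-1)\big(\rho_{\uparrow\downarrow}-\sqrt{\rho_{\uparrow\uparrow}\rho_{\downarrow\downarrow}}\big).\tag{19}
$$
The $\rho$'s are the diagonal elements of the two-spin state. Expressing them through the moments of $J_z$ shows that $C_2$ has the sign of
$$
1-\frac{4\langle J_z\rangle^2}{N^2}-\frac4N\operatorname{Var}J_z=\frac4N\Big(\langle m\rangle-\operatorname{Var}m-\frac{\langle m\rangle^2}{N}\Big),\qquad m=\frac N2-J_z .\tag{20}
$$
We will often have orthonormal components $\xi,\eta$ of $(X,Y)$ with $\mathbb E[\eta^2]=O(1/N)$ and $N\mathbb E[\xi^2]\to\infty$. In that case (9) gives
$$
C_1=2-N\Big(\mathbb E[\eta^2]-\frac{\mathbb E[\xi\eta]^2}{\mathbb E[\xi^2]}\Big)+o(1).\tag{21}
$$

#### 1. Normal phase

At $\mathsf N$ we have $A_0=\operatorname{diag}(\Gamma_b,\Gamma_b+4\Gamma_a)$, and (18) gives
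$$
V=1+\frac1{\Gamma_b}\begin{pmatrix}2hK&\Gamma_bK\\ \Gamma_bK&4\Gamma_a+2(\lambda-h)K\end{pmatrix},\qquad K=\frac{\lambda\Gamma_b+4h\Gamma_a}{\Gamma_b^2-4h(\lambda-h)} .
$$
Equation (9) and the Gaussian moments give $\operatorname{Var}m-\langle m\rangle\to\frac18\operatorname{tr}(V-1)^2>0$, so $C_2<0$ for large $N$. Hence $C_{\rm R}\to\max\{0,1-V_{\min}\}$, where $V_{\min}$ is the smaller eigenvalue of $V$. For $\Gamma_a=0$ this is
$$
C_{\rm R}\to\frac{\lambda}{\lambda+\sqrt{(\lambda-2h)^2+\Gamma_b^2}} .\tag{22}
$$

#### 2. Broken phase

At any of the points (5), with $\Lambda=\Lambda_\pm$ and in the polar frame $(e_\theta,e_\phi)$,
$$
\begin{aligned}
M&=\begin{pmatrix}0&2(\Lambda-\lambda)\\-\Lambda(1-Z^2)&-2\Gamma_bZ\end{pmatrix},\\
A_0&=\Gamma_b\begin{pmatrix}1&0\\0&Z^2\end{pmatrix}+\frac{2\Gamma_a}{\lambda}\begin{pmatrix}2\lambda-\Lambda&\Gamma_bZ\\\Gamma_bZ&\Lambda Z^2\end{pmatrix}.
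\end{aligned}\tag{23}
$$
In the broken phase, parity gives $\mathsf B_+$ and $\mathsf B_-$ equal weights, and (20) tends to $(1-Z^2)(1-V_{\theta\theta})$. For $\Gamma_a=0$, Eq. (18) and the bound $d\Lambda_+\le2\lambda^2$ give
$$
V_{\theta\theta}=\frac1{2Z}+\frac{\lambda^2Z}{d\Lambda_+(1-Z^2)}>\frac1{2Z}+\frac Z2>1 .
$$
Since $V$ increases with $\Gamma_a$, we again have $C_2<0$ for large $N$.

Now apply (21) with $\eta$ perpendicular to both lobes. The result is $C_{\rm R}\to\max\{0,1-V_{\phi\phi}\}$, where
$$
V_{\phi\phi}=\frac Z2\Big(1+\frac{2\Gamma_a\Lambda_+}{\lambda\Gamma_b}\Big)+\frac{1-Z^2}{4dZ}\Big(\Lambda_++\frac{2\Gamma_a\Gamma_b}{\lambda}\Big).\tag{24}
$$
The concurrence is set by the variance perpendicular to both lobes, which exceeds the smallest variance of a single lobe. This accounts for the difference between the one-lobe HP curve and the finite-$N$ data in Ref. [1], and it supports the two-lobe mixture introduced there by hand.

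## III. Second-Order Transition and Tricritical Point

Let $h<\lambda\le2h$. By (15), the normal branch is selected for $\Gamma_b\ge\Gamma_b^{\rm c}$ and the broken branch for $\Gamma_b<\Gamma_b^{\rm c}$. In Sec. III A we find the distribution of the order parameter at the transition, and in Sec. III B its entanglement.

### A. Steady States

Let $p_0$ lie on the critical line or at its tricritical end. The only stable point is then $\mathsf N$, so (15) supplies the hypothesis of (14) for all $p$ near $p_0$. After shrinking this neighborhood, (15) also shows that $\pi_N$ has almost all its mass in $|w|<\delta$. Hence $c_N$ is at least a constant times $e^{-cN/4}$, and the additive error in (14) can be absorbed:
$$
\pi_N(w)=c_N\,e^{-N\Phi(w;p)+O(\varrho)},\qquad|w|\le\delta .\tag{25}
$$
This holds for large $N$ in a neighborhood of $p_0$ that does not depend on $N$. All remaining probability is exponentially small.

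Let $\xi$ be the component of $(X,Y)$ along $(1,u_{\rm c})$, and $\eta$ the component along $(-u_{\rm c},1)$. Write the center manifold as $\eta=H(\xi)$, with $H(\xi)=O(\xi^3)$, and put $\zeta=\eta-H(\xi)$. Invariance of the manifold gives $F\cdot\nabla\zeta=-\gamma(n)\zeta$, with $\gamma=2\Gamma_b$ at $(\mathsf N,p_0)$. Inserting $f=\chi\zeta^{2k}$ in (10) shows by induction that $\mathbb E[\chi\zeta^{2k}]=O(N^{-k})$.

Rescale $W$ so that $\xi=W+O(|\zeta|+|W|^3)$. At the pole $\nabla W$ is then the left eigenvector $(u_{\rm c},1)\sqrt{1+u_{\rm c}^2}/2u_{\rm c}$. For $\Gamma_b=\Gamma_b^{\rm c}$, Eq. (11) gives
$$
A(\nabla W)=\frac{\lambda(\lambda\Gamma_b+4h\Gamma_a)}{\Gamma_b^2}.
$$
The leading term of $\Phi$ now follows from (13) and (6), with $y\simeq\xi^2/2$. We let $N\to\infty$ and then $\varrho\to0$ in (25).

*On the critical line with $\lambda<2h$, the variable $x=N^{1/4}\xi$ converges, together with all its moments, to the density proportional to*
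$$
\exp\Big[-\frac{h\Gamma_b(2h-\lambda)}{4\lambda(\lambda\Gamma_b+4h\Gamma_a)}\,x^4\Big].\tag{26}
$$

Near the tricritical point put $\tau=(\Gamma_b-\Gamma_b^{\rm c})/2h$, and note that $A(\nabla W)\to2(h+\Gamma_a)$. The quadratic coefficient of $\Phi$ follows from the slow eigenvalue $-2h\tau$. The quartic coefficient is the one in (26), up to $O(\tau)$. The sextic coefficient follows from the second line of (6).

*If $N^{1/3}\epsilon\to\tilde\epsilon$ and $N^{2/3}\tau\to\tilde\tau$, then $x=N^{1/6}\xi$ converges, together with all its moments, to the density proportional to*
$$
\exp\Big[-(1-\nu)\Big(\frac{\tilde\tau x^2}{2}-\frac{\tilde\epsilon x^4}{8}+\frac{x^6}{48}\Big)\Big].\tag{27}
$$

Let $\ell$ denote the scale of $\xi$, that is, $N^{-1/4}$ in (26) and $N^{-1/6}$ in (27). Let a bar denote the average in the limit law. By (9), the mean number of flipped spins is asymptotically $N\ell^2\,\overline{x^2}/4$. It grows as $N^{1/2}$ on the critical line and as $N^{2/3}$ at the tricritical point.

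### B. Entanglement

We now set $p=p_0$. By (9) and the limit laws, $\operatorname{Var}m$ is of order $\langle m\rangle^2\to\infty$. Hence $C_2<0$, and it remains to evaluate (21). We omit the cutoff from the averages below.

Inserting $f=\chi\zeta^2$ in (10) gives
$$
N\mathbb E[\zeta^2]\to\frac{A(\nabla\eta)}{2\Gamma_b}=1+V_{\rm c},\qquad V_{\rm c}=\frac12+\frac{2h\Gamma_a}{\lambda\Gamma_b}.
$$
Next insert $f=\chi\zeta W^k$, with $k=1,3$. Since $F\cdot\nabla W=O(|W|^3)$, we obtain
$$
\mathbb E[\gamma\zeta W^k]=O(N^{-1/2}\ell^{k+2})+O(N^{-1}\ell^{k-1}).
$$
It follows that $\mathbb E[\zeta\xi^k]=o(N^{-1/2}\ell^k)$, so the cross terms drop out of (21). Writing $H(\xi)=H_3\xi^3+O(\xi^5)$, we are left with
$$
C_1=1-V_{\rm c}-N\ell^6H_3^2\Big(\overline{x^6}-\overline{x^4}^{\,2}\big/\,\overline{x^2}\Big)+o(1).\tag{28}
$$

For $\lambda<2h$ we have $N\ell^6\to0$, and so $C_{\rm R}\to\max\{0,1-V_{\rm c}\}$. When $\Gamma_a=0$ this equals $1/2$. In that case (22) is below $1/2$ throughout the normal phase, and (24) gives $V_{\phi\phi}\ge1/(2Z)>1/2$ throughout the broken phase. The limiting concurrence therefore has its maximum exactly at $\Gamma_b^{\rm c}$.

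At the tricritical point $N\ell^6=1$, so the bending of the center manifold contributes at leading order. By (6) the azimuth on the manifold is $\pi/4-y/2+O(y^2)$, which gives $H_3=-1/4$. With $\Gamma(\cdot)$ denoting Euler's function, the moments of (27) at $\tilde\tau=\tilde\epsilon=0$ are
$$
\overline{x^{2k}}=\Big(\frac{48}{1-\nu}\Big)^{k/3}\,\frac{\Gamma\big(\frac{2k+1}6\big)}{\Gamma\big(\frac16\big)} .
$$
Substituting them in (28), and using $\Gamma(\frac16)\Gamma(\frac56)=2\pi$, we find that *at the tricritical point*
$$
C_{\rm R}\to\max\Big\{0,\ 1-\Big(1+\frac{\Gamma_a}{h}\Big)(1-C_*)\Big\},\qquad C_*=\frac{3\,\Gamma(5/6)^3}{2\pi^{3/2}}=0.387\ldots\tag{29}
$$

Take $\lambda=2h$ and $\Gamma_a=0$. By (22), the limiting concurrence tends to $1/2$ as $\Gamma_b$ decreases to $2h$. By (24), it tends to $0$ as $\Gamma_b$ increases to $2h$. At the point itself it equals $C_*$. The entanglement is thus discontinuous although the magnetization is continuous, and the HP theory misses the tricritical value from both sides.

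An exact identity provides a check. For $\Gamma_b=\lambda=2h$, stationarity of $\langle J_z\rangle$ gives $\langle(J_x-J_y)^2\rangle=(1+\Gamma_a/h)\langle J_z\rangle$ for every $N$. This requires $V_{\rm c}+H_3^2\,\overline{x^6}=1+\Gamma_a/h$, which the values above satisfy.

## IV. First-Order Transition

We now take $\lambda>2h$, so that both branches are stable for $\Gamma_b^{\rm c}<\Gamma_b<\lambda$. In Sec. IV A we determine which branch is selected and prove Eq. (1). In Sec. IV B we draw the consequences for the entanglement.

### A. Steady States

#### 1. The edges of the bistable window

*For every $\lambda>2h$ there are numbers $\Gamma_b^{\rm c}<\Gamma_b^-\le\Gamma_b^+<\lambda$ such that the broken branch is selected for $\Gamma_b<\Gamma_b^-$ and the normal branch for $\Gamma_b>\Gamma_b^+$.*

This follows from the uniformity in (15). At $\Gamma_b=\lambda$ the only stable point is $\mathsf N$. The lobes $\mathsf B_\pm$ are therefore exponentially improbable for all nearby $\Gamma_b$, including an interval on which they are stable. At $\Gamma_b=\Gamma_b^{\rm c}$ the only stable points are $\mathsf B_\pm$, by (6), and the same argument excludes $\mathsf N$ nearby. In particular, the steady state never follows the broken branch across the whole window.

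#### 2. The transition line

*Fix $h$ and $\Gamma_a$. For all sufficiently small $\epsilon>0$ one can take $\Gamma_b^-=\Gamma_b^+=\Gamma_b^*$, and $\Gamma_b^*$ satisfies Eq. (1).*

For small $\epsilon$ the whole window lies in the neighborhood of the tricritical point in which (25) holds. Inside the window, $\Phi$ has nondegenerate minima at $\mathsf N$ and $\mathsf B_\pm$, separated by maxima at the saddles. Let $P_{\mathsf N}$ and $P_{\mathsf B}$ be the probabilities of the central well and of the two outer wells. Laplace's method gives
$$
\frac{P_{\mathsf B}}{P_{\mathsf N}}=e^{-N\Phi_{\mathsf B}+O(1)},\tag{30}
$$
where $\Phi_{\mathsf B}$ is the value of $\Phi$ at $\mathsf B_\pm$. Together with (15), this shows that the sign of $\Phi_{\mathsf B}$ decides which branch is selected.

To find that sign, parametrize the window by $s=d/(\lambda-2h)\in[0,1]$, and each half of the center manifold by $t=1/Z-1$. By (5), the saddle lies at $t_-=\epsilon(1-s)$ and the stable point at $t_+=\epsilon(1+s)$.

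On the center manifold both $\Phi$ and $t\simeq W^2/2$ are even in $W$. An even function of class $C^{2k}$ is a $C^k$ function of the square of its argument [16], so $\Phi$ is as smooth as we need in $t\ge0$. Its derivative vanishes at $t_\pm$, and therefore
$$
\Phi_{\mathsf B}=\int_0^{t_+}\omega(t)\,(t-t_-)(t-t_+)\,dt .\tag{31}
$$
The weight $\omega$ is the second divided difference of $d\Phi/dt$ at $(t,t_-,t_+)$. It is thus smooth in $(t,\epsilon,s)$, up to and including $\epsilon=0$.

We can evaluate $\omega$ at the two fixed points. Differentiating (13) there shows that $\nabla W$ is a left eigenvector of $M$, with the slow eigenvalue $\alpha=-\Phi''A(\nabla W)$. In (23), both $\Lambda-\lambda$ and $1-Z^2$ are $O(\epsilon)$. Hence, up to relative errors $O(\epsilon^2)$,
$$
\alpha=-\frac{(\Lambda-\lambda)\Lambda(1-Z^2)}{\Gamma_bZ},\qquad\nabla W\propto v=\Big(1,\ \frac{\Lambda-\lambda}{\Gamma_bZ}\Big),\qquad A(v)=\Gamma_b+\frac{2\Gamma_a\Lambda}{\lambda}.
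$$
The tangent to the center manifold is the right eigenvector $(1,O(\epsilon))$, whose product with $v$ is $1+O(\epsilon^2)$. To the same accuracy, $d^2\Phi/d\theta^2=-\alpha/A(v)$.

We also have $dt/d\theta=\sqrt{1-Z^2}/Z^2$, and $d^2\Phi/dt^2=\omega(t_\pm)(\Lambda-\lambda)/h$ at $t=t_\pm$. Combining these relations, we obtain at both $t=t_+$ and $t=t_-$
$$
\omega(t)=\frac{2h^2\,[1+O(\epsilon^2)]}{\Gamma_b\,(1+t)^2\,\big[\Gamma_b+4h\Gamma_a(1+t)/\lambda\big]} .\tag{32}
$$
Comparing the two values at fixed $s\in(0,1)$ as $\epsilon\to0$ shows that, at the tricritical point, $\omega(0)=(1-\nu)/2$ and $\omega'(0)/\omega(0)=-(2+\nu)$. The integral (31) then becomes
$$
\frac{\Phi_{\mathsf B}}{\omega(0)\,\epsilon^3(1+s)^2}=\frac{1-2s}{3}-(2+\nu)\,\epsilon\,\frac{(1+s)(1-3s)}{12}+O(\epsilon^2).\tag{33}
$$

The left side is smooth in $(\epsilon,s)$ up to $\epsilon=0$. There its only zero in $[0,1]$ is the simple zero $s=1/2$. By the implicit function theorem it has exactly one zero for each small $\epsilon$, namely
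$$
s^*=\frac12+\frac{3(2+\nu)}{32}\,\epsilon+O(\epsilon^2).
$$
It is positive for $s<s^*$, which is the side $\Gamma_b>\Gamma_b^*$, and negative for $s>s^*$. This proves the statement and Eq. (1).

To leading order, the normal phase occupies the upper quarter of the window. The limit of $\langle J_z\rangle/j$ jumps by $3\epsilon/2+O(\epsilon^2)$. Because the zero of $\Phi_{\mathsf B}$ is simple, Eq. (30) shows that the jump is rounded over a range of $\Gamma_b$ of order $1/N$. The transition also moves with $\Gamma_a$, which does not appear in (3). No criterion based only on the semiclassical flow, such as the comparison of eigenvalues in Ref. [1], can therefore locate it.

We add one comparison that is not part of the proof. If (32) is used for all $t$ and its error term is dropped, then for $\Gamma_a=0$ the condition $\Phi_{\mathsf B}=0$ becomes
$$
2d-2h+\frac{\Gamma_b^2}{2h}=2\lambda\ln\frac{\lambda+d}{2h}.
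$$
At $\lambda=10h$ its root in the window is $\Gamma_b\approx0.794\lambda$, and Ref. [4] reports $0.79\lambda$. This extrapolation is uncontrolled at such large $\epsilon$, and we do not claim that it is exact.

### B. Entanglement

The formulas of Sec. II E apply wherever a branch is selected. For every $\lambda>2h$, the limiting concurrence is therefore continuous across both edges of the window. The two singular peaks that the linearized analysis of Ref. [1] places at $\Gamma_b^{\rm c}$ and $\lambda$ belong to branches of exponentially small weight.

For small $\epsilon$ we now know the limit for all $\Gamma_b\ne\Gamma_b^*$. Just above $\Gamma_b^*$ it tends to $\max\{0,(1-\Gamma_a/h)/2\}$ as $\epsilon\to0$. Just below $\Gamma_b^*$ we have $d\simeq h\epsilon$ and $1-Z^2\simeq3\epsilon$. Equation (24) then gives $V_{\phi\phi}\to2(1+\Gamma_a/h)>1$, so the concurrence vanishes. For $\Gamma_a<h$, the jump in entanglement thus stays finite on approaching the tricritical point, even though the jump in magnetization goes to zero.

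## V. Conclusion

We have obtained the large-$N$ steady state of the dissipative LMG model from two exact properties of its spin $Q$-function. For $\lambda\le2h$ this gives the selected phase and the limiting concurrence at every $\Gamma_b$, together with the critical and tricritical limit laws. The tricritical concurrence (29) contains a non-Gaussian contribution of order one. For every $\lambda>2h$ the change of branch lies strictly inside the bistable window. Near the tricritical point it is a single first-order transition, located by Eq. (1).

We have not proved that $\Gamma_b^-=\Gamma_b^+$ for all $\lambda>2h$, nor have we made the allowed range of $\epsilon$ explicit. Far from the tricritical point, the position of the line still rests on the numerical results of Ref. [4]. A proof there would need a global counterpart of Eq. (13). It would also be useful to extend Sec. II C to the time-dependent problem, where the barriers of $\Phi$ should determine the switching rates.
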